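\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand\R{\mathbb R}
\newcommand\X{\mathcal X}
\newcommand\Act{\mathcal A}
\newcommand\vol{\operatorname{vol}}
\newcommand\dist{\operatorname{dist}}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}

\title{From Poincar\'e to Pesin: Recurrence in Zero-Sum Games
without an Interior Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Replicator dynamics is Poincar\'e recurrent in zero-sum games with an
interior Nash equilibrium. Most zero-sum games have none. Their orbits
approach a face of the strategy space, and it has remained a heuristic that
they cycle while doing so. We prove that in every zero-sum polymatrix game
with self-loops that has a unique equilibrium, hence in almost every such
game, almost every orbit is exponentially asymptotic to a single recurrent
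orbit of that face. We determine the optimal exponent, and we assume nothing
about the flow on the face, which may be chaotic. Asymptotic recurrence also
holds in many degenerate games, including all evolutionary zero-sum games
with at most seven actions. With at most four actions, every interior orbit
is asymptotic to a cycle or a rest point. From five actions on, ``almost
every'' cannot be replaced by ``every''. Finally, in any zero-sum game,
either all interior orbits converge or almost none does.
\end{abstract}

\section{Introduction}

Replicator dynamics describes both natural selection in a large population
and multiplicative weights learning in continuous time. In zero-sum games its
time averages approach the Nash equilibria, but the state itself usually
keeps moving. Boone and Piliouras \cite{BP} described this motion for
evolutionary games by a dichotomy. If there is an interior equilibrium, almost
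every orbit is recurrent: it returns arbitrarily close to its starting point
at arbitrarily late times. They proved this half for all zero-sum polymatrix
games with self-loops. If there is no interior equilibrium, every interior
orbit approaches the \emph{essential face}, which is spanned by the actions
that some equilibrium uses.

The second case is by far the more common. An evolutionary zero-sum game with
$n$ actions and independent standard Gaussian payoffs has an interior
equilibrium with probability $2^{1-n}$ if $n$ is odd, and $0$ if $n$ is even
\cite{Brandl}. Yet, as noted in \cite{BP}, the dichotomy does not describe
how an orbit moves while it approaches the face. The subgame on the face has
an interior equilibrium, so it is tempting to conclude that the orbit
eventually cycles. Mertikopoulos, Papadimitriou and Piliouras state this as a
heuristic \cite[after Theorem~4.3]{MPP}.

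Two obstacles stand between the heuristic and a theorem. First, an interior
orbit never reaches the face. The vanishing actions perturb it forever, and a
chaotic flow on the face can amplify the perturbation faster than it decays.
So it is not clear that the orbit follows any orbit of the face. Second,
Poincar\'e's theorem allows a null set of exceptions on the face, and a null
set can attract a set of positive measure from outside.

\medskip\noindent{\bf Our results.}
We overcome both obstacles. Our main result (Theorem~\ref{thm:main}) is that
for almost every initial condition $x$ there is a recurrent point $z$ of the
essential face such that
\[
  |\phi^t(x)-\phi^t(z)|\longrightarrow 0\quad\text{exponentially fast},
\]
where $\phi$ is the replicator flow. This holds whenever the equilibrium is
unique, and then we find the optimal exponent. It holds more generally when
the losses of the unused actions at different equilibria are proportional, or
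when the essential subgame has rank at most two. An interior equilibrium is a
special case, with $z=x$. The recurrence theorem of \cite{BP} thus extends
from an exponentially small fraction of evolutionary zero-sum games to almost
all of them (Proposition~\ref{prop:generic}), and to all of those with at most
seven actions (Corollary~\ref{cor:seven}).

In rank at most two we show that \emph{every} interior orbit is exponentially
asymptotic to a cycle or a rest point, whatever the number of players and
actions (Theorem~\ref{thm:cycles}). This is sharp, since a game with five
actions can have an orbit that is asymptotic to no recurrent orbit
(Theorem~\ref{thm:five}). We also prove, for all zero-sum games, that
convergence to a point happens either for all interior orbits or for a null
set of them (Theorem~\ref{thm:converge}). We do not settle asymptotic
recurrence in the remaining degenerate games. Remark~\ref{rem:open} says what
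is missing.

\section{Related work}

{\bf Recurrence and cycles.}
Akin and Losert \cite{AL} found the invariants and Lyapunov functions of
evolutionary zero-sum games; see also \cite{Hofbauer} for the Hamiltonian
viewpoint. Poincar\'e recurrence is known for network zero-sum games
\cite{PS}, for regularized learning \cite{MPP}, with self-loops \cite{BP}, for
rescaled zero-sum games \cite{Skoulakis} and for harmonic games
\cite{Legacci}. Periodicity was proved for three actions in \cite{BP}, and
recently for four actions by Yin, Chen and Sinopoli \cite{YCS}. All these
recurrence and periodicity theorems concern games with an interior
equilibrium.

\smallskip\noindent{\bf Convergence to the boundary.}
Convergence to the essential face is proved in \cite{AL,BP} for one
population and in \cite{PS,MPP} for two players. Knebel et al.\ \cite{Knebel}
identify the surviving actions of one population by strict complementarity,
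and obtain exponential extinction of the others in the generic case. Our
Lemmas~\ref{lem:strict} and~\ref{lem:tube} adapt these arguments to polymatrix
games.

\smallskip\noindent{\bf Asymptotic phase.}
An orbit that follows one particular orbit of an invariant manifold is said
to have an asymptotic phase. Classical results assume uniform rate conditions
or hyperbolicity along the manifold \cite{Fenichel,LP}, and we have neither.
Pesin theory \cite{Pesin,PuSh} gives sets of \emph{positive} measure with an
asymptotic phase, as in the study of riddled basins \cite{AYYK}.
Lemma~\ref{lem:shadow} is a version of that absolute continuity argument,
which we prove in the form we need. The new step is the passage to
\emph{full} measure, which uses volume preservation and the structure of the
game.

\smallskip\noindent{\bf Chaos.}
Chaos in zero-sum learning was observed numerically in \cite{Sato}, and
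complicated dynamics in conservative Lotka--Volterra and polymatrix systems
is studied in \cite{DFO,ADP}. Our five-action example combines a piecewise
linear limit near the boundary, in the spirit of \cite{ADP}, with the method
of stretching along paths \cite{PZ}.

\section{Preliminaries and definitions}

\subsection{Zero-sum polymatrix games and their essential face}

There are $N$ players with disjoint finite action sets $\Act_i$, whose union
is $\Act$. The strategy space $\X\subset\R^\Act$ is the product of the
simplices on the $\Act_i$. A \emph{zero-sum polymatrix game with self-loops},
or \emph{zero-sum game} for short, is an antisymmetric matrix
$A\in\R^{\Act\times\Act}$. At the profile $x$, action $\alpha$ earns
$(Ax)_\alpha$. Evolutionary games are the case $N=1$. Ordinary two-player
zero-sum games are the case $N=2$ with zero diagonal blocks.

The \emph{loss} of an action $\alpha\in\Act_i$ is
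\[
  \ell_\alpha(x)=\sum_{\beta\in\Act_i}x_\beta(Ax)_\beta-(Ax)_\alpha ,
\]
and $x$ is a (Nash) \emph{equilibrium} if $\ell(x)\ge0$. Let $S$ be the set of
actions used by some equilibrium, and let $J=\Act\setminus S$. The (open)
\emph{essential face} $F$ is the set of profiles with support exactly $S$. Its
dimension is $d=|S|-N$. The following form of strict complementarity is
proved in Appendix~\ref{app:strict}.

\begin{lemma}\label{lem:strict}
Every equilibrium $q$ has $\ell_\alpha(q)=0$ for all $\alpha\in S$. There is
an equilibrium $x^*\in F$ with $\ell_j(x^*)>0$ for all $j\in J$.
\end{lemma}

We fix such an $x^*$. Two integers attached to the game will matter.
\begin{itemize}
\item The \emph{rank} $r$ is the rank of the antisymmetric form
  $v\cdot Av'$ on the tangent space of $F$. It is even.
\item The \emph{loss dimension} $\sigma$ is the dimension of the space
  $L\subset\R^J$ spanned by the vectors $\ell_J(q)=(\ell_j(q))_{j\in J}$,
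  where $q$ ranges over the equilibria.
\end{itemize}
Thus $\sigma=0$ exactly when there is an interior equilibrium, and
$\sigma\le1$ when the equilibrium is unique.

\subsection{Replicator dynamics}

Player $i$ has a learning rate $\eta_i>0$, and we write $\eta_\alpha=\eta_i$
for $\alpha\in\Act_i$. The replicator equation is
\begin{equation}\label{eq:rd}
  \dot x_\alpha=-\eta_\alpha x_\alpha\ell_\alpha(x),
\end{equation}
and $\phi^t$ is its flow. The setting of \cite{BP} is $\eta_i=1$. General
rates amount to rescaling the payoffs of each player.

Choose a reference action $o_i\in S\cap\Act_i$ for each player. For the other
actions $\alpha\in\Act_i$ put $y_\alpha=\eta_i^{-1}\log(x_\alpha/x_{o_i})$ and
$\hat e_\alpha=e_\alpha-e_{o_i}$. The $y_\alpha$ are coordinates on the
interior of $\X$, and $\dot y_\alpha=\hat e_\alpha\cdot Ax$. We split them as
$y=(u,w)\in\R^d\times\R^J$, according to whether $\alpha$ lies in $S$ or in
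$J$. For an equilibrium $q$ let
\[
  H_q=-\sum_{\alpha\in\Act}\frac{q_\alpha}{\eta_\alpha}\log x_\alpha
  =\sum_i\frac1{\eta_i}\log\Big(1+\sum_{\alpha\in\Act_i\setminus\{o_i\}}
  e^{\eta_iy_\alpha}\Big)-\sum_\alpha q_\alpha y_\alpha .
\]
Then $\partial H_q/\partial y_\alpha=x_\alpha-q_\alpha$. With the
antisymmetric matrix $B_{\alpha\beta}=\hat e_\alpha\cdot A\hat e_\beta$,
Lemma~\ref{lem:strict} gives
\begin{equation}\label{eq:ham}
  \dot y=B\nabla H_q(y)-(0,\ell_J(q)),\qquad
  \dot H_q=-\sum_{j\in J}x_j\ell_j(q).
\end{equation}
The divergence of this field is $\operatorname{tr}(B\nabla^2H_q)=0$. So, as in
\cite{BP}, the flow preserves Lebesgue measure in $y$, which we denote by
$\vol$. We write $H=H_{x^*}$ and let $\Omega=B_{uu}$ be the upper left block
of $B$. It has rank $r$.

Near $F$ we replace $w_j$ by $\xi_j=e^{\eta_jw_j}$. In the coordinates
$(u,\xi)$ the face $F$ is $\{\xi=0\}$, and both the vector field and $H_q$
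extend smoothly across it. Let $H_q^0(u)\le H_q$ be the value of $H_q$ at
$\xi=0$. For $q\in F$, the function $H^0_q$ has a positive definite Hessian and
compact sublevel sets. The flow on $F$ is $\dot u=\Omega\nabla H^0(u)$. It
preserves volume in $u$, the function $H^0$, and the orthogonal projection
$p(u)$ of $u$ on $\ker\Omega$.

\subsection{Recurrence and Lyapunov exponents}

\paragraph{Recurrence.}
A point $z$ is \emph{recurrent} if $\phi^{t_n}(z)\to z$ for some
$t_n\to+\infty$. The orbits of $x$ and $z$ are \emph{asymptotic} if
$|\phi^t(x)-\phi^t(z)|\to0$, and \emph{exponentially asymptotic} if this
distance is $O(e^{-ct})$ for some $c>0$. The recurrent points of $F$ form an
invariant Borel set $\mathcal R$. By Poincar\'e's theorem, it has full measure
in $F$.

\paragraph{Lyapunov exponents.}
We use the following standard result. It does not require ergodicity.

\begin{theorem}[Oseledets--Pesin, see {\cite[Section~S.2]{KM}}]
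\label{thm:OP}
Let $g$ be a homeomorphism of a compact metric space that preserves a finite
measure, and let $v\mapsto M(v)\in GL_n(\R)$ be continuous. For almost every
$v$, the space $\R^n$ splits into invariant subspaces $E_\chi(v)$. Under the
products of $M$ along the orbit of $v$, nonzero vectors of $E_\chi(v)$ have
exponential growth rate $\chi$ forwards and $-\chi$ backwards.

For every $\delta>0$ there is a measurable change of basis $C(v)$ that maps
the $E_\chi(v)$ to coordinate subspaces, such that almost everywhere
$\|C(g^kv)^{\pm1}\|=e^{o(k)}$, and $C(gv)M(v)C(v)^{-1}$ is block diagonal, the
block of $\chi$ having its singular values in
$[e^{\chi-\delta},e^{\chi+\delta}]$.
\end{theorem}

\section{Convergence: to the face and to a point}

\subsection{Orbits escape along the equilibrium losses}

The results of this section hold in every zero-sum game. The first one
locates the orbit in the coordinates $y$, where approaching $F$ means escaping
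to infinity.

\begin{lemma}\label{lem:tube}
Let $W$ be a bounded set of initial conditions $y$. There are a sublevel set
$K$ of $H^0$ and a constant $C$ such that every orbit starting in $W$
satisfies $\xi(t)\to0$ and
\[
  \int_0^\infty|\xi|\,dt\le C,\qquad u(t)\in K,\qquad
  \dist(w(t),L)\le C\qquad(t\ge0).
\]
If the equilibrium is unique, then also $|w(t)+t\,\ell_J(x^*)|\le C$.
\end{lemma}

\begin{proof}
By \eqref{eq:ham}, $H$ does not increase, so $u(t)$ stays in a sublevel set of
$H^0$. All terms $-x^*_\alpha\eta_\alpha^{-1}\log x_\alpha$ of $H$ are
nonnegative, so the $x_\alpha$ with $\alpha\in S$ stay bounded away from $0$.
Hence $\xi_j$ is comparable to $x_j$. Integrating $\dot H$ and using
$\ell_J(x^*)>0$ bounds $\int x_j\,dt$. Since $x_j$ is Lipschitz in $t$, it
tends to $0$.

Let $v\in\ker\Omega$. For small $\eps>0$, the profile
$x^*+\eps\sum_\alpha v_\alpha\hat e_\alpha$ has zero losses on $S$ and losses
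$\ell_J(x^*)-\eps B_{wu}v>0$ on $J$, so it is an equilibrium. Therefore
$B_{wu}(\ker\Omega)\subset L$, and $\ker\Omega=0$ if the equilibrium is unique.

Now put $(X_u,X_w)=\int_0^t\nabla H$. By \eqref{eq:ham},
\begin{align*}
  u(t)-u(0)&=\Omega X_u+B_{uw}X_w,\\
  w(t)-w(0)&=B_{wu}X_u+B_{ww}X_w-t\,\ell_J(x^*).
\end{align*}
We have seen that $X_w$ and $u(t)$ are bounded. The first line shows that
$X_u$ stays at bounded distance from $\ker\Omega$. The second then gives both
claims about $w$.
\qed\end{proof}

\subsection{Either all orbits converge or almost none does}

In Rock-Paper-Scissors with a dominated fourth action, some interior orbits
converge and others do not \cite{BP}. We show that whenever the two behaviors
coexist, the first is exceptional.

\begin{theorem}\label{thm:converge}
In any zero-sum game, an interior orbit that converges does so exponentially
fast, to an equilibrium in $F$. If $r=0$, all interior orbits converge. If
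$r>0$, the initial conditions of convergent orbits form a null set.
\end{theorem}

\begin{lemma}\label{lem:average}
Suppose the time average of an interior orbit converges to $q$. Then $q$ is an
equilibrium in $F$, each $\xi_j$ with $\ell_j(q)>0$ decays exponentially, and
$H_q$ converges exponentially fast along the orbit.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tube} gives $q\in F$. We have
$y_\alpha(t)/t\to\hat e_\alpha\cdot Aq$. Since $u$ is bounded, the losses at
$q$ vanish on $S$, and so $w_j(t)/t\to-\ell_j(q)$. Since $w_j\to-\infty$, we get
$\ell_j(q)\ge0$. This proves the first two claims, and the third follows from
\eqref{eq:ham}.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:converge}]
Suppose $x(t)\to q$. By Lemma~\ref{lem:average}, $q$ is an equilibrium in $F$
and $H_q(x(t))-H_q(q)$ decays exponentially. This difference is a positive
combination of the players' Kullback--Leibler divergences, so Pinsker's
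inequality gives the first claim. If $r=0$, then $\dot u=O(|\xi|)$ is
integrable and every interior orbit converges.

Let $r>0$. Let $W_k$ be the set of initial conditions with $|y|\le k$ and
$|\Omega\nabla H^0(u(t))|\le ke^{-t/k}$ for all $t\ge0$. By the first claim,
every convergent interior orbit starts in some $W_k$, $k\in\mathbb N$. The map
$\nabla H^0$ is a diffeomorphism onto its image, so the $u$-coordinates of
$\phi^t(W_k)$ lie in a subset of $K$ of volume $O(e^{-rt/k})$. The
$w$-coordinates are $O(t)$. Hence
$\vol W_k=\vol\phi^t(W_k)=O(t^{|J|}e^{-rt/k})\to0$.
\qed\end{proof}

\section{Limit behavior: asymptotic recurrence}

\subsection{Almost every orbit follows a recurrent orbit}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider a zero-sum game with $\sigma\le1$ or $r\le2$. For almost every
$x\in\X$, the orbit of $x$ is exponentially asymptotic to the orbit of a
recurrent point $z\in F$.

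Suppose moreover that the equilibrium is unique and not interior, and let
$\gamma=\min_{j\in J}\eta_j\ell_j(x^*)$. For every $\gamma_0<\gamma$ and almost
every $x$, the point $z$ can be chosen so that
$|\phi^t(x)-\phi^t(z)|=O(e^{-\gamma_0t})$. For $\gamma_0>\gamma$, this estimate
fails for all interior $x$ and all $z\in F$.
\end{theorem}

The idea is as follows. Close to $F$, the points that follow no recurrent
orbit occupy a vanishing part of the relevant volume. By
Lemma~\ref{lem:tube}, when $\sigma=1$ orbits travel to infinity inside a tube
of constant width. An incompressible flow cannot push a positive volume
through a vanishing part of such a tube at bounded speed.

Assume for now that $d\ge1$ and $J\ne\emptyset$. Let $f$ be the time-one map in
the coordinates $(u,\xi)$, and write $f(u,0)=(g(u),0)$. The map $f$ multiplies
$\xi_j$ by $e^{-\eta_ja_j(u,\xi)}$, where
$a_j=-\int_0^1\hat e_j\cdot Ax(t)\,dt$ is smooth and bounded. By Birkhoff's
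theorem, the averages
\[
  a^{(m)}(u)=\frac1m\sum_{k=0}^{m-1}a(g^ku,0)
\]
converge almost everywhere to a limit $\bar a(u)\in\R^J$. They also converge
in $L^1(K)$ for each sublevel set $K$ of $H^0$. The last step of the proof of
Lemma~\ref{lem:tube} applies to orbits of $F$, with $X_w=0$. It gives
\begin{equation}\label{eq:abar}
  \bar a(u)\in L,\qquad\text{and}\quad \bar a(u)=\ell_J(x^*)
  \text{ if the equilibrium is unique.}
\end{equation}

Fix $\gamma_0\ge0$. Put $\gamma(u)=\min_j\eta_j\bar a_j(u)$ and
$K_+=\{u\in K:\gamma(u)>\gamma_0\}$. Let $\mathcal G$ be the set of interior
points $(u,\xi)$ such that, for some $v\in\mathcal R$,
\[
  \limsup_{n\to\infty}\frac1n\log|f^n(u,\xi)-(g^nv,0)|<-\gamma_0 .
\]
This set is invariant under $f$ and $f^{-1}$. It and its slices at fixed
$\xi$ are projections of Borel sets, hence Lebesgue measurable. The key lemma
holds in every zero-sum game and is proved in Appendix~\ref{app:shadow}.

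\begin{lemma}\label{lem:shadow}
As $\xi\to0$, we have $\vol\{u\in K_+:(u,\xi)\notin\mathcal G\}\to0$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
If $\sigma=0$, take $z=x$. If $r\le2$, the first claim is contained in
Theorem~\ref{thm:cycles} below. If the equilibrium is unique,
Lemma~\ref{lem:tube} shows that $x_j(t)$ is comparable to
$e^{-\eta_j\ell_j(x^*)t}$. This proves the last claim, and the whole theorem
when $d=0$.

It remains to treat $\sigma=1$ and $d\ge1$. Take $\gamma_0=0$ or, if the
equilibrium is unique, any $\gamma_0\in[0,\gamma)$. The maps $\phi^t$ with
$0\le t\le1$ are uniformly Lipschitz, so it suffices to show that
$\mathcal G$ has full measure. The line $L$ is spanned by the positive vector
$\ell_J(x^*)$. Fix $j\in J$. By \eqref{eq:abar}, for almost every $u\in K$,
\begin{equation}\label{eq:sign}
  \bar a_j(u)>0\quad\Longrightarrow\quad u\in K_+ .
\end{equation}

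Suppose the complement of $\mathcal G$ has positive measure. Since
$H\circ f<H$ in the interior, every point has a neighborhood $U$ with
$\sup_{f(U)}H<\inf_UH$. The sets $f^n(U)$, $n\ge0$, are then pairwise disjoint.
So there is a bounded set $W$ of positive volume, disjoint from $\mathcal G$,
whose forward images are pairwise disjoint. Take $K$ and $C$ from
Lemma~\ref{lem:tube}. For large $\lambda$, consider the piece of tube
\[
  \mathcal T_\lambda=\{w:\dist(w,L)\le C,\ \lambda/2\le-w_j\le2\lambda\}.
\]
Its volume is at most $C_1\lambda$ for a constant $C_1$, and $\xi\to0$ uniformly
on $\mathcal T_\lambda$ as $\lambda\to\infty$.

Fix $m\ge1$. For $y\in W$ write $f^n(y)=(u_n,w_n)$, and let $s_n$ be minus the
$j$-th coordinate of $w_n$. Then $s_n\to+\infty$ and
$|s_{n+1}-s_n|\le C_2=\sup|a_j|$. Let $\chi(s)=\min\{1,(s/\lambda-1)^+\}$. For
large $\lambda$ we have $\chi(s_0)=\dots=\chi(s_{m-1})=0$ on $W$, so
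\begin{equation}\label{eq:telescope}
  \sum_{n\ge0}\big(\chi(s_{n+m})-\chi(s_n)\big)=m .
\end{equation}
If $\lambda\ge2mC_2$, a term of this sum can be positive only when
$w_n\in\mathcal T_\lambda$. In that case it is at most
\[
  \frac{(s_{n+m}-s_n)^+}{\lambda}
  =\frac m\lambda\big(a^{(m)}_j(u_n)^++o(1)\big),
\]
where $o(1)$ tends to $0$ uniformly as $\lambda\to\infty$.

We integrate \eqref{eq:telescope} over $W$. The map $f$ preserves volume, and
the sets $f^n(W)$ are disjoint and miss $\mathcal G$. Writing
$K_w=\{u\in K:(u,w)\notin\mathcal G\}$, we obtain
\[
  \vol W\le\frac1\lambda\int_{\mathcal T_\lambda}\int_{K_w}
  \big(a^{(m)}_j(u)^++o(1)\big)\,du\,dw .
\]
By \eqref{eq:sign}, $(a_j^{(m)})^+\le|a_j^{(m)}-\bar a_j|+C_2\one_{K_+}$ almost
everywhere. Hence
\[
  \vol W\le C_1\Big(\|a_j^{(m)}-\bar a_j\|_{L^1(K)}
  +C_2\sup_{w\in\mathcal T_\lambda}\vol(K_w\cap K_+)+o(1)\Big).
\]
Let $\lambda\to\infty$, using Lemma~\ref{lem:shadow}, and then $m\to\infty$.
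We get $\vol W=0$, a contradiction.
\qed\end{proof}

\begin{remark}
For $\sigma=1$, the proof only uses that $\mathcal R$ is an invariant Borel set
of full measure. So $z$ can be taken in any such subset of $F$. For instance,
Birkhoff's theorem on $F$ now implies that the empirical distribution of
almost every interior orbit converges.
\end{remark}

\subsection{Almost every zero-sum game is covered}

Uniqueness of the equilibrium is well known to be generic. We include a short
proof for polymatrix games. Given $c\in\R^\Act$, pay a bonus $c_\alpha$ for each
action $\alpha$. The resulting game has the same losses as the zero-sum game
$A_c=A+(c\one^T-\one c^T)/N$.

\begin{proposition}\label{prop:generic}
For every zero-sum game $A$ and every $c$ outside a finite union of
hyperplanes, $A_c$ has a unique equilibrium. In particular,
Theorem~\ref{thm:main} applies to almost every zero-sum game.
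\end{proposition}

\begin{proof}
For each face $\Phi$ of $\X$, fix a point $z_\Phi\in\Phi$. If the form
$v\cdot Av'$ is degenerate on the tangent space of $\Phi$, also fix a nonzero
vector $v_\Phi$ in its kernel. Suppose $A_c$ has two equilibria $q\ne q'$, and
let $\Phi$ be its closed essential face. By Lemma~\ref{lem:strict}, both
$Aq+c$ and $Aq'+c$ are orthogonal to the tangent space of $\Phi$. So $q-q'$ is
in the kernel, $v_\Phi$ is defined, and
$v_\Phi\cdot c=-v_\Phi\cdot Aq=-v_\Phi\cdot Az_\Phi$. This confines $c$ to
finitely many hyperplanes. The last claim follows from Fubini's theorem.
\qed\end{proof}

\begin{corollary}\label{cor:seven}
In every evolutionary zero-sum game with at most seven actions, almost every
orbit is exponentially asymptotic to a recurrent orbit.
\end{corollary}

\begin{proof}
If Theorem~\ref{thm:main} does not apply, then $r\ge4$ and $|J|\ge\sigma\ge2$.
In particular there are two equilibria, and their difference gives a nonzero
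vector of $\ker\Omega$. So $|S|-1=d\ge5$, and there are at least eight actions.
\qed\end{proof}

\begin{remark}\label{rem:open}
We do not know whether the first claim of Theorem~\ref{thm:main} holds when
$\sigma\ge2$ and $r\ge4$. It holds for a set of $x$ of positive measure, by
Lemma~\ref{lem:shadow}, because $\gamma(u)>0$ near $x^*$. But $\mathcal T_\lambda$
must then be replaced by a region of volume of order $\lambda^\sigma$. Our
argument would need a rate of convergence in Lemma~\ref{lem:shadow}, as well
as a substitute for \eqref{eq:sign}.
\end{remark}

\section{Cycles in rank 2, chaos in rank 4}

\subsection{In rank 2 every orbit follows a cycle}

An evolutionary game with at most four essential actions has $r\le2$. So the
next theorem extends the periodicity theorems of \cite{BP,YCS} to games
without an interior equilibrium.

\begin{theorem}\label{thm:cycles}
In a zero-sum game with $r\le2$, every interior orbit is exponentially
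asymptotic to a periodic orbit or a rest point in $F$.
\end{theorem}

When the equilibrium is not unique, the average loss of an action of $J$ along
a cycle of $F$ can be zero. The difficulty is to exclude that this action
dies out slowly. This is done by the next lemma, proved in
Appendix~\ref{app:decay}.

\begin{lemma}\label{lem:decay}
Let $r=2$. If an interior orbit approaches a nonconstant periodic orbit
$\Gamma\subset F$, then $\xi(t)$ decays exponentially.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:cycles}]
We have $\dot u=\Omega\nabla H^0+O(|\xi|)$. So the derivatives of $p$ and $H^0$
along the orbit are $O(|\xi|)$, and both functions converge, by
Lemma~\ref{lem:tube}. The orbit approaches the corresponding common level set
$\Gamma\subset F$. This is a level set of a strictly convex proper function on
an affine space of dimension $r$. If it is a point,
Theorem~\ref{thm:converge} applies. Otherwise $r=2$, and $\Gamma$ is a closed
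curve on which $\Omega\nabla H^0\ne0$, hence a periodic orbit.

Near $\Gamma$, complete $(H^0,p)$ to smooth coordinates on $F$ by an angle
$\vartheta\in\R/\mathbb Z$ such that the flow on $F$ reads
$\dot\vartheta=1/T(H^0,p)$, where $T$ is the period. By Lemma~\ref{lem:decay},
$H^0$ and $p$ converge exponentially fast along our orbit. Let $T_\infty$ be
the period of $\Gamma$. Then $\dot\vartheta-1/T_\infty$ is exponentially small,
so $\vartheta(t)-t/T_\infty$ converges exponentially fast. Its limit is the
angle of the required point of $\Gamma$.
\qed\end{proof}

\subsection{With five actions some orbits follow no recurrent orbit}

\begin{theorem}\label{thm:five}
For every $n\ge5$ there is an evolutionary zero-sum game with $n$ actions and
an interior equilibrium in which some interior orbit is not asymptotic to any
recurrent orbit.
\end{theorem}

We nest one Rock-Paper-Scissors game inside another and couple them weakly.
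Take $\eta_1=1$, a small $\eps>0$, and
\[
  A=\begin{pmatrix}R&\one+\eps b&-\one\\
  -(\one+\eps b)^T&0&1\\ \one^T&-1&0\end{pmatrix},\quad
  R=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\quad
  b=\begin{pmatrix}1\\-1\\0\end{pmatrix}.
\]
Put $m=x_1+x_2+x_3$ and $\pi=(x_1,x_2,x_3)/m$. In this subsection, $u$ denotes
the orthogonal projection of $(\log\pi_\alpha)_\alpha$ on the plane
$\one^\perp$. Then
\begin{equation}\label{eq:inner}
  \dot u=mR\pi+\eps x_4b .
\end{equation}
There is a positive probability vector $\pi^*$ with $R\pi^*=-\eps b$. It
satisfies $b\cdot\pi^*=0$, so $x^*=\frac13(\pi^*,1,1)$ is an interior
equilibrium. Hence $3H=-\log(mx_4x_5)-\pi^*\cdot\log\pi$ is conserved. We use
the section
\[
  \Sigma=\{3H=1/\eps,\ m=x_4<x_5\}.
\]
For small $\eps$, each $u$ in a given compact set determines exactly one point
of $\Sigma$, continuously. Indeed $m^2(1-2m)$ is increasing on $(0,1/3)$.

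The inner flow $\dot u=R\pi$ conserves $V(u)=-\frac13\sum_\alpha\log\pi_\alpha$.
This function is strictly convex and proper, with its minimum at $0$. Away
from $0$, choose a smooth angle $\vartheta\in\R/\mathbb Z$ such that the inner
flow reads $\dot\vartheta=\nu(V)>0$. Its speed is bounded and the level curves
become arbitrarily long, so $\nu(c)\to0$ as $c\to\infty$. Fix a large $c$ with
$\nu'(c)\ne0$. The return map is a translation followed by a strong twist, as
we prove in Appendix~\ref{app:return}.

\begin{lemma}\label{lem:return}
For small $\eps$, the orbit of each point of $\Sigma$ with $|V(u)-c|\le1$
leaves $\Sigma$ and returns to it transversally. The first return map $\Psi$
and the total increment $\Delta\vartheta\in\R$ of the angle are continuous in
$u$. Uniformly as $\eps\to0$,
\[
  V(\Psi(u))=V(u+b)+o(1),\qquad
  \eps\,\Delta\vartheta=\nu\big(V(\Psi(u))\big)+o(1).
\]
\end{lemma}

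\begin{proof}[of Theorem~\ref{thm:five}]
The line $\R b$ meets $\{V=c\}$ in two points $u_\pm$. Since $c$ is large, they
satisfy $V(u_++b)>c>V(u_-+b)$. Choose $\delta\in(0,1)$ such that $\nu'\ne0$ on
$[c-\delta,c+\delta]$, and such that $\pm(V(u+b)-c)>2\delta$ whenever
$|V(u)-c|\le\delta$ and $\vartheta(u)=\vartheta(u_\pm)$. Let
$Z_0=[c-\delta,c-\delta/2]$ and $Z_1=[c+\delta/2,c+\delta]$. Call a path in
$\{|V-c|\le\delta\}$ \emph{spanning} if it visits both angles
$\vartheta(u_\pm)$.

We claim that for small $\eps$ and each $i\in\{0,1\}$, every spanning path has a
subpath whose image under $\Psi$ is spanning and lies in $\{V\in Z_i\}$. Take a
subpath that joins the two angles without visiting them in between. Along it,
$\vartheta$ varies by less than one turn, and by Lemma~\ref{lem:return} the
values of $V\circ\Psi$ cover $[c-\delta,c+\delta]$. On a further subpath,
$V\circ\Psi$ stays in $Z_i$ and joins its endpoints. The values of $\nu$ at
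these endpoints differ, so the image winds by an amount of order $1/\eps$. It
is therefore spanning.

Iterating the claim gives nested compact parameter intervals. So for every
binary sequence $(i_k)_{k\ge1}$ there is a point $x\in\Sigma$ with
$V(\Psi^k(x))\in Z_{i_k}$ for all $k$. Take the sequence
$1\,0\,1\,00\,1\,000\,1\cdots$. Suppose the orbit of $x$ is asymptotic to that
of a recurrent point $z$. Then $z$ lies on the same level of $H$. Code each
crossing of $\Sigma$ by $0$ if $V<c$ and by $1$ otherwise. The crossings of $x$
lie in a compact set on which the flow is transversal and $|V-c|\ge\delta/2$.
So the codes of $x$ and $z$ eventually agree, up to a shift. Pick a word
$10^k1$ in their common tail. By recurrence and continuity, it occurs
infinitely often in the code of $z$. It occurs once in the code of $x$, a
contradiction.

For $n>5$, add copies of action $5$. Summing their frequencies maps the new
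flow onto the old one, and this map preserves both recurrence and asymptotic
pairs.
\qed\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} Akin, E., Losert, V.: Evolutionary dynamics of zero-sum games.
J. Math. Biol. 20, 231--258 (1984)

\bibitem{AYYK} Alexander, J.C., Yorke, J.A., You, Z., Kan, I.: Riddled basins.
Int. J. Bifurcation and Chaos 2, 795--813 (1992)

\bibitem{ADP} Alishah, H.N., Duarte, P., Peixe, T.: Asymptotic dynamics of
Hamiltonian polymatrix replicators. arXiv:2102.12008 (2021)

\bibitem{AKN} Arnold, V.I., Kozlov, V.V., Neishtadt, A.I.: Mathematical Aspects
of Classical and Celestial Mechanics, 3rd edn. Springer (2006)

\bibitem{BP} Boone, V., Piliouras, G.: From Darwin to Poincar\'e and von
Neumann: Recurrence and cycles in evolutionary and algorithmic game theory.
In: WINE (2019). arXiv:1910.01334

\bibitem{Brandl} Brandl, F.: The distribution of optimal strategies in
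symmetric zero-sum games. Games Econ. Behav. 104 (2017). arXiv:1611.06845

\bibitem{DFO} Duarte, P., Fernandes, R.L., Oliva, W.M.: Dynamics of the
attractor in the Lotka--Volterra equations. J. Differential Equations 149,
143--189 (1998)

\bibitem{Fenichel} Fenichel, N.: Asymptotic stability with rate conditions.
Indiana Univ. Math. J. 23, 1109--1137 (1974)

\bibitem{Hofbauer} Hofbauer, J.: Evolutionary dynamics for bimatrix games: A
Hamiltonian system? J. Math. Biol. 34, 675--688 (1996)

\bibitem{KM} Katok, A., Mendoza, L.: Dynamical systems with nonuniformly
hyperbolic behavior. Supplement to: Katok, A., Hasselblatt, B.: Introduction
to the Modern Theory of Dynamical Systems. Cambridge University Press (1995)

\bibitem{Knebel} Knebel, J., Weber, M.F., Kr\"uger, T., Frey, E.: Evolutionary
games of condensates in coupled birth--death processes. Nature Communications
6, 6977 (2015)

\bibitem{Legacci} Legacci, D., Mertikopoulos, P., Papadimitriou, C.H.,
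Piliouras, G., Pradelski, B.S.R.: No-regret learning in harmonic games:
Extrapolation in the face of conflicting interests. In: NeurIPS (2024).
arXiv:2412.20203

\bibitem{LP} Luchko, A., Parasyuk, I.: On asymptotic phase of dynamical system
hyperbolic along attracting invariant manifold. arXiv:1810.00268 (2018)

\bibitem{MPP} Mertikopoulos, P., Papadimitriou, C., Piliouras, G.: Cycles in
adversarial regularized learning. In: SODA (2018). arXiv:1709.02738

\bibitem{Pesin} Pesin, Ya.B.: Families of invariant manifolds corresponding to
nonzero characteristic exponents. Math. USSR Izv. 10, 1261--1305 (1976)

\bibitem{PS} Piliouras, G., Shamma, J.S.: Optimization despite chaos: Convex
relaxations to complex limit sets via Poincar\'e recurrence. In: SODA (2014)

\bibitem{PZ} Pireddu, M., Zanolin, F.: Chaotic dynamics in the Volterra
predator-prey model via linked twist maps. Opuscula Math. 28 (2008)

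\bibitem{PuSh} Pugh, C., Shub, M.: Ergodic attractors. Trans. Amer. Math. Soc.
312, 1--54 (1989)

\bibitem{Sato} Sato, Y., Akiyama, E., Farmer, J.D.: Chaos in learning a simple
two-person game. Proc. Natl. Acad. Sci. USA 99, 4748--4751 (2002)

\bibitem{Skoulakis} Skoulakis, S., Fiez, T., Sim, R., Piliouras, G., Ratliff,
L.: Evolutionary game theory squared: Evolving agents in endogenously evolving
zero-sum games. In: AAAI (2021). arXiv:2012.08382

\bibitem{Tucker} Tucker, A.W.: Dual systems of homogeneous linear relations.
In: Linear Inequalities and Related Systems, pp. 3--18. Princeton University
Press (1956)

\bibitem{YCS} Yin, H., Chen, X., Sinopoli, B.: On coexistence of conservative
replicator dynamics with four strategies. arXiv:2604.06117 (2026)

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:strict}}\label{app:strict}

By antisymmetry, all $x,x'\in\X$ satisfy
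\begin{equation}\label{eq:skew}
  x'\cdot\ell(x)=-x'\cdot Ax=-x\cdot\ell(x').
\end{equation}
Tucker's theorem \cite{Tucker} states that every antisymmetric matrix $M$
admits a vector $v\ge0$ with $Mv\le0$ and $v-Mv>0$ in every coordinate. Apply
it to $M_{ab}=a\cdot Ab$, indexed by the pure profiles $a,b\in\X$. Normalize
$v$ to have sum $1$, and let $x^*=\sum_av_aa$.

Then $a\cdot\ell(x^*)=-(Mv)_a\ge0$ for every $a$, so
$\sum_i\min_{\alpha\in\Act_i}\ell_\alpha(x^*)\ge0$. Each minimum is at most $0$,
because a player's losses have mean $0$ under $x^*$. So all minima vanish, and
$x^*$ is an equilibrium. If $\ell_\alpha(x^*)=0$, complete $\alpha$ to a pure
profile $a$ of actions with zero loss. Then $(Mv)_a=0$, so $v_a>0$ and
$x^*_\alpha>0$.

For any equilibrium $q$, \eqref{eq:skew} gives
$0\le q\cdot\ell(x^*)=-x^*\cdot\ell(q)\le0$. So $q$ only uses actions in the
support of $x^*$, which is therefore $S$, and $\ell(q)$ vanishes on $S$. \qed

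\section{Proof of Lemma~\ref{lem:shadow}}\label{app:shadow}

We attach to most points of $K_+$ a point of the slice at $\xi$ whose orbit
follows theirs, and we check that this loses little volume. Fix $\eps>0$.

\paragraph{Step 1: charts.}
Apply Theorem~\ref{thm:OP} to $g$ on $K$ and $M(v)=Df(v,0)$. For almost every
$v\in K_+$, choose measurably a rational $\mu\in(\gamma_0,\gamma(v))$ and a
rational $\delta>0$ such that no exponent lies within $2\delta$ of $-\mu$. Let
$E^s$ and $E^c$ be the sums of the $E_\chi(v)$ with $\chi<-\mu$ and $\chi>-\mu$
respectively.

The matrix $M(v)$ multiplies the $\xi_j$-component of any vector by
$e^{-\eta_ja_j(v,0)}$. Forward and backward Birkhoff averages agree almost
everywhere. So a vector with a nonzero $\xi$-component grows backwards at rate
at least $\gamma(v)>\mu$. It follows that
\begin{equation}\label{eq:Ec}
  E^c\subset\R^d\times\{0\}.
\end{equation}

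Put $C_k=C(g^kv)$. We write vectors in these charts as
$\zeta=(\zeta^s,\zeta^c)$, with the norm $\max(|\zeta^s|,|\zeta^c|)$, and we
write $C_{k+1}M(g^kv)C_k^{-1}=\operatorname{diag}(P_k,Q_k)$. Choose $\beta>0$
small, then $\theta<1$ close to $1$ and $\kappa$ large. We obtain a compact set
$\Lambda\subset K_+\cap\mathcal R$ with $\vol(K_+\setminus\Lambda)<\eps$ such
that, for all $v\in\Lambda$ and $k\ge0$,
\begin{equation}\label{eq:block}
  \mu\ge\gamma_0+10\beta,\quad \|C_k^{\pm1}\|\le\kappa e^{\beta k},\quad
  \|P_k\|\le\theta e^{-\mu},\quad \|Q_k^{-1}\|\le\theta e^{\mu}.
\end{equation}
Note that $\mu$ is bounded above, because $\gamma(v)$ is.

Let $\rho_k=\rho e^{-5\beta k}$, with $\rho>0$ small. In the affine charts
given by $C_k$ and centered at $(g^kv,0)$, the map $f$ takes the form
\[
  \zeta\mapsto\operatorname{diag}(P_k,Q_k)\zeta+N_k(\zeta).
\]
Let $U_k$ be the ball of radius $3\rho_k$ around $(g^kv,0)$. Since $Df$ is
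Lipschitz near $K\times\{0\}$, on the image of $U_k$ we have
$\|DN_k\|\le\eps_k:=c\rho e^{-3\beta k}$. The constant $c$ does not depend on
$v$, $k$ or $\rho$. We take $\rho$ so small that $\theta+e^\mu\eps_0<1$
throughout $\Lambda$. Step~4 imposes one more such condition on $\rho$.

\paragraph{Step 2: itineraries.}
For each $k$, tile $\R^d$ by a grid of cubes of diameter $\rho_k$. Remove from
$\Lambda$ the points $v$ such that, for some $k\ge0$, the point $g^kv$ is at
distance less than $\tau e^{-6\beta k}$ from the walls of the $k$-th grid.
Since $g$ preserves volume, this removes a volume
$O(\sum_k\tau e^{-\beta k}/\rho)$. Fix $\tau\in(0,\rho)$ small enough that the
remaining compact set, still called $\Lambda$, has
$\vol(K_+\setminus\Lambda)<2\eps$. From now on, assume $\kappa^2|\xi|<\tau$.

Fix $n$. Split $\Lambda$ into finitely many classes, according to the cubes
visited at times $0,\dots,n$. Consider one class $D$, choose $v_0\in D$, and
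use the charts, the balls $U_k$, the number $\mu$ and the space $E^c$ of $v_0$.
The open set $D'=\{v:|g^kv-g^kv_0|<2\rho_k\text{ for }0\le k\le n\}$ contains
$D$.

\paragraph{Step 3: following an orbit up to time $n$.}
For $v\in D'$, let $\zeta_k$ be the point $(g^kv,0)$ read in the $k$-th chart.
We look for an orbit of $f$ of the form $\zeta_k+\delta_k$. With
$\Delta_k=N_k(\zeta_k+\delta_k)-N_k(\zeta_k)$, we solve
\begin{equation}\label{eq:perron}
\begin{aligned}
  \delta_0^s&=(C_0(0,\xi))^s,&\qquad
  \delta_{k+1}^s&=P_k\delta_k^s+\Delta_k^s,\\
  \delta_n^c&=0,&
  \delta_k^c&=Q_k^{-1}(\delta_{k+1}^c-\Delta_k^c)\qquad(0\le k<n).
\end{aligned}
\end{equation}
Use the norm $\max_ke^{\mu k}|\delta_k|$ on sequences. On the ball of radius
$\kappa|\xi|$ we have
\begin{equation}\label{eq:close}
  |C_k^{-1}\delta_k|\le\kappa^2|\xi|e^{-(\gamma_0+9\beta)k}
  <\tau e^{-6\beta k}<\rho_k ,
\end{equation}
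so the points $\zeta_k+\delta_k$ lie in the images of the $U_k$. By
\eqref{eq:block}, the right sides of \eqref{eq:perron} define a map with
Lipschitz constant $\theta+e^\mu\eps_0<1$ on this ball. Its component
$\delta_0^s$ is constant, of norm at most $\kappa|\xi|$, and its other
components vanish at $0$. So it maps the ball into itself and has a unique
fixed point. By the implicit function theorem, the fixed point depends
smoothly on $v$.

The first equation and \eqref{eq:Ec} show that the resulting orbit starts at a
point $(h(v),\xi)$ with $h(v)-v\in E^c$. The map $h$ is injective on $D'$.
Indeed, if $h(v)=h(v')$, then the difference between the orbits of $v'$ and $v$
solves \eqref{eq:perron} with $\xi=0$, and the same Lipschitz estimate forces
it to vanish.

\paragraph{Step 4: the Jacobian of $h$.}
Consider any point $\omega$ with $f^k(\omega)\in U_k$ for $0\le k\le n$. Define
the linear map $\Pi_\omega(e)=(C_nDf^n(\omega)e)^c$ on $E^c$. At each step, the
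derivative sends a vector of the cone $|\zeta^s|\le|\zeta^c|$ to a vector
$\tilde\zeta$ with
\[
  |\tilde\zeta^s|\le(\theta e^{-\mu}+\eps_k)|\zeta^c|\le e^{-\mu}|\zeta^c|
  \le(\theta^{-1}e^{-\mu}-\eps_k)|\zeta^c|\le|\tilde\zeta^c| .
\]
So the successive images of $E^c$ are graphs of slope at most $1$ over the
$c$-coordinates. On them, the $c$-component evolves by a matrix
$Q_k(\mathrm{Id}+O(\eps_k))$. As $\sum_k\eps_k=O(\rho)$, identifying $E^c$ with
its image under $C_0$ gives
\[
  \det\Pi_\omega=(1+O(\rho))\prod_{k<n}\det Q_k ,
\]
uniformly in $n$, $v_0$ and $\omega$.

Since $h(v)-v\in E^c$, the derivative $Dh$ preserves $E^c$ and induces the
identity on $\R^d/E^c$. Differentiating $\delta_n^c=0$ along $E^c$ gives
$\Pi_{(h(v),\xi)}\circ Dh|_{E^c}=\Pi_{(v,0)}$. Hence $\det Dh=1+O(\rho)$. We
require $\rho$ to be so small that $\det Dh\ge1-\eps$. Then
$\vol h(D)\ge(1-\eps)\vol D$.

\paragraph{Step 5: the limit $n\to\infty$.}
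For $v\in D$ and $k\le n$, by \eqref{eq:close} and Step~2, the $u$-coordinate
of $f^k(h(v),\xi)$ lies in the same open cube as $g^kv$. So the sets $h(D)$
obtained from different classes are disjoint. They all lie in the set $Y_n$ of
those $u$ for which some $v\in\Lambda$ satisfies
\begin{equation}\label{eq:Yn}
  |f^k(u,\xi)-(g^kv,0)|\le\kappa^2|\xi|e^{-(\gamma_0+9\beta)k}
  \qquad(0\le k\le n).
\end{equation}
Thus $\vol Y_n\ge(1-\eps)\vol\Lambda$. The sets $Y_n$ are compact and
decreasing, so their intersection $Y$ obeys the same bound. By compactness of
$\Lambda$, each $u\in Y$ satisfies \eqref{eq:Yn} for all $k$ with a single
$v\in\Lambda\subset\mathcal R$. Hence $Y\times\{\xi\}\subset\mathcal G$.

Finally, $Y$ lies in the closed $\kappa^2|\xi|$-neighborhood of $\Lambda$, whose
volume tends to $\vol\Lambda$ as $\xi\to0$. Therefore
$\limsup_{\xi\to0}\vol(K_+\setminus Y)\le2\eps+\eps\vol K$. As $\eps$ was
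arbitrary, the lemma follows. \qed

\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

We estimate the area enclosed by the current cycle in two ways, once by
convexity and once by first-order averaging (see \cite{AKN} for the method).

The only invariant probability measure on $\Gamma$ is the time average over one
period. So the time average of our orbit converges to the mean $q$ of
$\Gamma$, and Lemma~\ref{lem:average} applies. In this proof, $H$ and $H^0$
stand for $H_q$ and $H^0_q$. Let $E_\infty$ and $p_\infty$ be the values of $H^0$
and $p$ on $\Gamma$.

The $\xi_j$ with $\ell_j(q)>0$ decay exponentially. We delete these
coordinates from $y$, $\xi$ and $B$, and treat them as error terms. Expanding
$H$ in the remaining $\xi_j$ gives the linear term $G=\sum_jG_j$, where $G_j$
is $\xi_j$ times a positive smooth function of $u$. Put
$\mathcal E(t)=|\xi(t)|^2+e^{-ct}$, with $c>0$ small. By \eqref{eq:ham} and
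Lemma~\ref{lem:average},
\begin{equation}\label{eq:perturbed}
  \dot y=B\nabla(H^0+G)+O(\mathcal E),\qquad H^0+G=E_\infty+O(\mathcal E).
\end{equation}

\paragraph{Convexity.}
Let $\Theta(E,p)$ be the area of
$\{H^0\le E\}\cap(p+\operatorname{Im}\Omega)$, divided by the operator norm of
$\Omega$. This function is smooth near $(E_\infty,p_\infty)$. Let $T=T(E,p)$ be
the period of the cycle bounding this region. The coarea formula gives
\[
  \partial_E\Theta=T,\qquad \nabla_p\Theta=-\int_0^T\nabla H^0\,dt ,
\]
where the integral is taken along the cycle. It lies in $\ker\Omega$ because
the cycle closes up. On $\Gamma$ the gradient of $H^0$ has components
$x_\alpha-q_\alpha$, which have mean zero. So
$\nabla_p\Theta(E_\infty,p_\infty)=0$.

By the Brunn--Minkowski inequality, $\sqrt{\Theta(E_\infty,\cdot)}$ is concave
on its support. It is therefore maximal at $p_\infty$. Put
$I(u)=\Theta(H^0(u),p(u))$, and let $I_\infty$ and $T_\infty$ be the values of
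$I$ and $T$ on $\Gamma$. Along our orbit, \eqref{eq:perturbed} gives
\begin{equation}\label{eq:upper}
\begin{aligned}
  I&=\Theta(E_\infty,p)+(T_\infty+o(1))(H^0-E_\infty)\\
   &\le I_\infty-T_\infty G+o(|\xi|)+O(\mathcal E).
\end{aligned}
\end{equation}

\paragraph{Averaging.}
Regard $I$ as a function of $y=(u,w)$, for $u$ near $\Gamma$. Its gradient is
$T\nabla H^0+\nabla_p\Theta$. The field $B\nabla I$ moves $u$ once around its
cycle in unit time, and the integral of $\nabla I$ over this time is zero. So
the flow of $B\nabla I$ has period $1$ in $w$ as well. Let $\partial$ be the
derivative along this flow, and let a bar denote the mean over one period.

Let $\mathcal F_j$ be the space of functions $\xi_j\varphi(u)$ with $\varphi$
smooth. It is preserved by the periodic flow. The field $B\nabla_p\Theta$ has
no $u$-component, so it acts on $\mathcal F_j$ by multiplication. Thus the
derivative along $B\nabla H^0$ acts on $\mathcal F_j$ as
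$T^{-1}(\partial+b_j)$, where $b_j=-\eta_j(B_{wu}\nabla_p\Theta)_j$. The function
$b_j$ depends only on $(H^0,p)$, and it vanishes on $\Gamma$.

The operator $\partial$ has a bounded inverse on functions of mean zero. Near
$\Gamma$, a Neumann series therefore defines
\[
  \psi_j=T\,(1+b_j\partial^{-1})^{-1}(G_j-\bar G_j)\in\mathcal F_j .
\]
It solves $T^{-1}(\partial+b_j)\psi_j=\partial G_j$. Let $\psi=\sum_j\psi_j$.
Along our orbit, $\psi=T_\infty(G-\bar G)+o(|\xi|)$. We have
$\nabla I\cdot B\nabla H^0=0$, and both $\nabla\psi$ and $\nabla G$ are
$O(|\xi|)$. So \eqref{eq:perturbed} and the antisymmetry of $B$ give
\[
  \dot I=-\partial G+O(\mathcal E),\qquad \dot\psi=\partial G+O(\mathcal E).
\]
Integrating the sum from $t$ to $\infty$, we obtain
\begin{equation}\label{eq:adiabatic}
  I=I_\infty-T_\infty(G-\bar G)+o(|\xi|)+O\Big(\int_t^\infty\mathcal E\Big).
\end{equation}

\paragraph{Comparison.}
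Each $\bar G_j$ is $\xi_j$ times a positive smooth function of $u$, so
$\bar G\ge c'|\xi|$ for some $c'>0$. Comparing \eqref{eq:upper} with
\eqref{eq:adiabatic} gives, for large $t$,
\[
  |\xi(t)|\le C\int_t^\infty|\xi|^2+Ce^{-ct}.
\]
Let $\Xi(t)=\sup_{s\ge t}|\xi(s)|$. Then
$\Xi(t)\le C\,\Xi(t)\int_t^\infty|\xi|+Ce^{-ct}$. The integral tends to $0$ by
Lemma~\ref{lem:tube}, so $\Xi(t)=O(e^{-ct})$. \qed

\section{Proof of Lemma~\ref{lem:return}}\label{app:return}

By \eqref{eq:inner}, $\dot V=\eps x_4\,b\cdot\pi$, so $|\dot V|\le\eps x_4$. Let
$\tau=\eps t$. Since $c$ is large, for $0\le\tau\le4$ the point $u$ stays in a
compact set that avoids $0$ and does not depend on $\eps$. All limits below
are taken as $\eps\to0$, uniformly in the initial point.

Put $\zeta=-\eps(\log m,\log x_4,\log x_5)\ge0$. Conservation of $H$ gives
$\zeta_1+\zeta_2+\zeta_3=1+O(\eps)$, and $m+x_4+x_5=1$ gives
$\min_i\zeta_i=O(\eps)$. Initially $\zeta=(\frac12,\frac12,0)+O(\eps)$. From
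\eqref{eq:rd},
\[
  \frac{d\zeta}{d\tau}=(x_5-x_4,\ m-x_5,\ x_4-m)+O(\eps).
\]
So the paths $\zeta$ are uniformly Lipschitz, and each limit path lies on the
boundary of the standard triangle.

We have $\frac d{d\tau}(\zeta_2-\zeta_3)=3m-1+O(\eps)$. Where the limit has
$\zeta_1>0$, the mass $m$ is exponentially small in $1/\eps$, so
$\zeta_2-\zeta_3$ decreases at unit speed. This difference is a coordinate on
the part $\{\zeta_1>0\}$ of the boundary. The same holds after a cyclic
permutation of the indices, and the three parts cover the boundary. The limit
path is therefore unique: it runs around the triangle, along one edge per unit
of time.

It follows that $x_4\to1$ for $\tau\in(\frac12,\frac32)$, that $m\to1$ for
$\tau\in(\frac32,\frac52)$, and that $x_5\to1$ for
$\tau\in[0,\frac12)\cup(\frac52,\frac72)$. On compact subsets of these
intervals, the other two masses are exponentially small in $1/\eps$. The orbit
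can meet $\Sigma$ only when $\zeta$ is close to $(\frac12,\frac12,0)$, and there
$\frac d{d\tau}(\zeta_1-\zeta_2)\to2$. So the crossings are transversal, and the
first return occurs at $\tau=3+o(1)$. Transversality gives continuity.

Fix a small $\delta>0$. Up to $\tau=\frac32-\delta$ we have $\int m\,dt\to0$ and
$\eps\int x_4\,dt\to1-\delta$. By \eqref{eq:inner}, the initial point $u$ has
then moved to $u+(1-\delta)b+o(1)$. From that time until the return, $V$ changes
by at most $\eps\int x_4\,dt=\delta+o(1)$. Since $\delta$ is arbitrary,
$V=V(u+b)+o(1)$ from $\tau=\frac32$ until the return. This proves the first
estimate.

Finally, \eqref{eq:inner} gives $\dot\vartheta=m\,\nu(V)+O(\eps)$. Hence
$\eps\,\Delta\vartheta=\int m\,\nu(V)\,d\tau+O(\eps)=\nu(V(u+b))+o(1)$, which
proves the second. \qed

\end{document}
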